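\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal maximal Bernstein inequality for $\rho$-mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact exponent in the maximal Bernstein inequality for bounded sequences whose maximal correlations decay like $k^{-a}$, at every deviation from $\sqrt n$ to $n$. It is Gaussian up to $\sqrt{4a\log n}$ standard deviations, then passes through a cascade of transitions, and ends log-normal. As a consequence we obtain the best constant in the almost sure uniform rate of kernel density estimators. For bandwidth $n^{-\beta}$, it is the constant of the independent case if and only if $a\ge\beta/2$. Under any subpolynomial mixing rate, even the order of magnitude can be lost.
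\end{abstract}

\section{Introduction and statement of main results}

Let $X_1,X_2,\dots$ be random variables. For an interval $J$ of integers write $S(J)=\sum_{i\in J}X_i$, and set $S_n=S([1,n])$ and $M_n=\max_{j\le n}|S_j|$. Suppose that for all $i$ and $J$,
\begin{equation}\label{var}
\EE X_i=0,\qquad |X_i|\le1,\qquad \EE S(J)^2\le\sigma^2|J|.
\end{equation}
When the $X_i$ are independent, Bernstein's inequality gives
\[
\PP\{M_n>t\}\le2\exp\Big\{-\frac{t^2}{2n\sigma^2+2t/3}\Big\}.
\]
Its use in nonparametric statistics rests on two features: $\sigma$ may tend to zero with $n$, and the constant in the exponent is exact. Kevei and Mason \cite{KM,KM2} showed that a Bernstein-type bound for dependent sums always passes to their maxima. In \cite{KM} they proposed using such inequalities to find exact rates of consistency for kernel estimators based on dependent data.

For this purpose one needs a dependence condition that respects small variances. The natural one is $\rho$-mixing \cite{KR}. Let $\rho(k)$ be the supremum, over $m$, of the correlation between a square integrable function of $(X_i)_{i\le m}$ and one of $(X_i)_{i\ge m+k}$. We assume that for some $A>0$ and $a>0$,
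\begin{equation}\label{rho}
\rho(k)\le Ak^{-a},\qquad k\ge1.
\end{equation}
This covers functions of Markov chains with an $L^2$ spectral gap, of polynomially $\phi$-mixing sequences, and of Gaussian sequences with a positive H\"older spectral density; see \cite{Br}. The following examples describe what is available in this setting.

\begin{example}
Merlev\`ede, Peligrad and Rio \cite{MPR} prove a Bernstein inequality for strongly mixing sequences. It requires exponential decay of the mixing coefficients.
\end{example}

\begin{example}
Rio's Fuk--Nagaev inequality \cite{Rio} allows polynomial decay. Its remainder term is of order $nt^{-a-1}$, so the bound is only polynomially small.
\end{example}

\begin{example}
Shao \cite{Sh} proves a Rosenthal inequality for $M_n$ under $\rho$-mixing. Under (\ref{rho}) it shows that the tail of $M_n/\sqrt n$ decays faster than any power. Its constants depend on the order of the moment, and it does not identify the tail.
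\end{example}

We shall determine that tail. Put $c_a=a/(2\log2)$ and
\begin{equation}\label{I}
I_n(x)=\min_{0\le j\le\log_2n}\Big\{\frac{x^2}{2^{j+1}}+a\sum_{i=0}^{j-1}\log\frac n{2^i}\Big\},
\end{equation}
where $j$ runs over the integers.

\begin{theorem}\label{T1}
Assume (\ref{var}) and (\ref{rho}), and let $0<\eps,\eta<1$. There is a constant $C$, depending only on $A,a,\eps$ and $\eta$, such that whenever $n^{\eta-1}\le\sigma^2\le1$, $x>0$ and $t=x\sigma\sqrt n$,
\begin{equation}\label{main}
\PP\{M_n>t\}\le C\exp\big\{-(1-\eps)\min\big(I_n(x),\,c_a\log^2t\big)\big\}.
\end{equation}
\end{theorem}

The exponent is attained throughout its range.

\begin{theorem}\label{T2}
Let $a>0$, $x_n\to\infty$ and $t_n=x_n\sqrt n/2\le n/4$. For every large $n$ there is a stationary two-valued sequence, satisfying (\ref{rho}) with $A=1$ and (\ref{var}) with $\sigma^2=1/4+o(1)$, such that
\[
\PP\{S_n>t_n\}\ge\exp\big\{-(1+o(1))\min\big(I_n(x_n),\,c_a\log^2t_n\big)\big\}.
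\]
\end{theorem}

\begin{remark}
The $j$th term in (\ref{I}) describes a stretch of length $n/2^j$ that deviates at the Gaussian cost and is then doubled $j$ times. Each doubling costs one factor $\rho$. The term $c_a\log^2t$ is the cost of doubling a single observation into a run of length $t$.
\end{remark}

\begin{remark}
When $x^2=O(\log n)$,
\begin{equation}\label{mod}
I_n(x)=\min_{j\ge0}\{x^2/2^{j+1}+ja\log n\}+O(1).
\end{equation}
So the normal exponent $x^2/2$ is guaranteed precisely up to $x^2=4a\log n$. The worst-case slope is halved there, and again at each doubling of $x^2$. When $x^2=n^\xi$ with $0<\xi\le1$, the best $j$ in (\ref{I}) is $\log_2x^2$ up to lower-order terms, and
\begin{equation}\label{large}
I_n(x)=c_a\big(1-(1-\xi)^2+o(1)\big)\log^2n.
\end{equation}
Hence, for fixed $\sigma$ and $t=n^\tau$, the exponent is $c_a\min\{(2\tau-1)(3-2\tau),\tau^2\}\log^2n$ to first order. The last transition occurs at $t=n^{3/5}$.
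\end{remark}

\begin{remark}\label{Rmom}
The sum in (\ref{I}) is at least $(j^2/2)\log2$, so $I_n(x)\ge(4c_a-o(1))\log^2x$ as $x\to\infty$, uniformly in $n$. If $\sigma=1$ and $t\le n$, then also $t\ge x^2$. Thus for $\sigma=1$, all $n$ and $x\geq 1$,
\[
\PP\{M_n>x\sqrt n\}\le C\exp\{-(1-\eps)4c_a\log^2x\}.
\]
Integration gives $\|M_n\|_p\le2^{(1+o(1))p/(8a)}\sqrt n$ as $p\to\infty$. Theorem \ref{T2}, with $t_n=n/4$ and $\log n\sim p/(4c_a)$, shows that both bounds are sharp. In particular, the constants in Shao's inequality must grow at least exponentially in $p$.
\end{remark}

We now turn to kernel estimators. Let $X_1,X_2,\dots$ be stationary, with a bounded and compactly supported density $f$. Assume that each pair $(X_1,X_{1+k})$ has a bounded density; the bound may depend on $k$. Call such a sequence \emph{regular}. Let $K$ be a Lipschitz function with integral one that vanishes off $[-1/2,1/2]$. For $0<\beta<1$ and $h_n=n^{-\beta}$ put
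\[
f_n(z)=\frac1{nh_n}\sum_{i=1}^nK\Big(\frac{z-X_i}{h_n}\Big),\qquad
T=\limsup_{n\to\infty}\frac{\sqrt{nh_n}\,\|f_n-\EE f_n\|_\infty}{\sqrt{2\|f\|_\infty\|K\|_2^2\log(1/h_n)}}.
\]
For independent observations, $T=1$ is Stute's law of the logarithm \cite{St,GG}. Define
\[
\Gamma(u)=\max_{j\ge0}\sqrt{2^j(1-ju)_+},\qquad u>0.
\]
This function is continuous and tends to infinity at zero. It equals $1$ if and only if $u\ge1/2$.

\begin{corollary}\label{C1}
Each of the following conclusions holds with probability $1$.
\begin{itemize}
\item[(i)] Every regular sequence satisfying (\ref{rho}) has $T\le\Gamma(a/\beta)$.
\item[(ii)] If moreover $a\ge\beta$, then $T=1$.
\item[(iii)] For every $a,\eps>0$, some regular sequence satisfying (\ref{rho}) has $T\ge\Gamma(a/\beta)-\eps$.
\item[(iv)] Let $\rho_0$ be positive and nonincreasing, with $k^a\rho_0(k)\to\infty$ for every $a>0$. Then some regular sequence with $\rho\le\rho_0$ has $T=\infty$.
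\end{itemize}
\end{corollary}

\begin{remark}
Uniform rates under strong mixing, without exact constants, can be found in Hansen \cite{Ha}. Theorem 5.1 of Zhao and Lin \cite{ZL} states the independent order of magnitude when $\rho(1)\le1/4$ and $\sum_k\rho(2^k)<\infty$, under further side conditions. By (iv), these two mixing conditions do not suffice in the present setting. We do not know whether $T<1$ is possible when $a<\beta$.
\end{remark}

Sections \ref{sec2} and \ref{sec3} contain the proofs of the two theorems, and Section \ref{sec4} that of the corollary. Throughout, $L=\log n$.

\section{Proof of Theorem \ref{T1}}\label{sec2}

It suffices to bound $\PP\{\max_{j\le n}S_j>t\}$. By enlarging $C$ we may take $n$ large, $x\ge1$ and $t\le n$. All terms $o(1)$ below are uniform over the sequences and values of $\sigma$ allowed in the theorem.

For $\lambda\ge0$ and an interval $I$ let
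\[
W_\lambda(I)=\max_{J\subset I}\{S(J)-\lambda|J|\},\qquad W=W_0,
\]
where $J$ runs over subintervals, including the empty one. This functional is increasing in $I$ and subadditive over adjacent intervals. The drift $\lambda$ lets a first passage argument split a deviation into two parts of equal Gaussian cost. Such splittings go back to Hoffmann-J\o rgensen \cite{HJ}, and under $\phi$-mixing to Peligrad \cite{Pe}.

Cut $I$ into $k$ consecutive \emph{cells}, each of at least $g$ points, and fix $\Delta>0$. Call a cell $Q$ \emph{good} if $W(Q)\le\Delta$. Let $p(u)$ be the probability that $W_\lambda(J)>u$ for some union $J$ of consecutive good cells. Then
\begin{equation}\label{bad}
\PP\{W_\lambda(I)>u\}\le p(u)+\PP\{\text{some cell is not good}\}.
\end{equation}

\begin{lemma}\label{double}
Let $u>0$, $u_j=2^j(u+2\Delta)-2\Delta$ and $r\ge\sqrt k\,\rho(g)$. Then for all $j\ge0$,
\[
p(u_{j+1})\le p(u_j)\big(p(u_j)+r\big).
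\]
\end{lemma}

\begin{proof}
Since $u_{j+1}=2u_j+2\Delta$, we may take $j=0$. Let $A_i$ be the event that $i$ is the least index for which the first $i$ cells contain a union $J$ as in the definition of $p(u)$. Let $B_i$ be the event that cells $i+2,\dots,k$ contain one.

Suppose a union of consecutive good cells has $W_\lambda>2u+2\Delta$. Then some $A_i$ occurs. The part of the union before cell $i$ contributes at most $u$, and its part in cells $i$ and $i+1$ at most $2\Delta$. So $B_i$ occurs too. By the definition of $\rho$,
\[
\PP(A_i\cap B_i)\le\PP(A_i)p(u)+\rho(g)\sqrt{\PP(A_i)p(u)}.
\]
Sum over $i$, using $\sum_i\PP(A_i)=p(u)$ and the Cauchy--Schwarz inequality.
\end{proof}

For real $m\ge1$ put $q(m,t)=\sup_{|I|\le m}\PP\{W(I)>t\}$. This vanishes for $t\ge m$. The Menshov--Rademacher inequality, in the form of \cite{Se}, gives
\begin{equation}\label{MR}
q(m,t)\le CL^2\sigma^2m/t^2,\qquad m\le n.
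\end{equation}
For $1\le t\le m\le n$ write $m=n^\mu$, $t=n^\tau$ and $\sigma^2=n^{-s}$. Put $\xi=2\tau-\mu+s$, so that $t^2/(\sigma^2m)=n^\xi$, and
\[
\psi(\mu,\tau)=\min\{\tau^2,\ \mu^2-(\mu-\xi)_+^2\}.
\]
As a function of $\mu$, the second entry is at least $\tau^2$ on $[\tau,\tau+s/2]$ and is concave afterwards. Hence $\psi$ is nonincreasing in $\mu$. It is $8$-Lipschitz in $\tau$, and $\psi\le2\xi_+$. Since $\mu-\xi$ depends only on $\mu-\tau$,
\begin{equation}\label{diag}
\psi(\mu,\tau)\le\psi(\mu-z,\tau-z)+2z\mu,\qquad 0\le z\le\tau.
\end{equation}

\begin{lemma}\label{LD}
Let $0<\eps<1$. For large $n$ and all $1\le t\le m\le n$,
\[
\log q(m,t)\le-c_aL^2\big(\psi(\mu,\tau)-3\eps\big).
\]
\end{lemma}

\begin{proof}
Let $\Psi=(1-\eps)\psi-\eps\mu$ and $G=\log q+c_aL^2\Psi$. It is enough to show that $\sup G\le\eps c_aL^2$. If not, choose $(m,t)$ with $G>\eps c_aL^2$ and $G\ge\sup G-1$. Then $q(m,t)>0$ and $\psi>\eps$, so
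\[
\mu\ge\tau>\sqrt\eps,\qquad\xi>\eps/2.
\]
Also, for all $1\le t'\le m'\le n$,
\begin{equation}\label{compare}
q(m',t')\le q(m,t)\exp\big\{1+c_aL^2\big(\Psi(\mu,\tau)-\Psi(\mu',\tau')\big)\big\}.
\end{equation}

Fix $D>0$ with $8(1+1/a)D<\eps^{3/2}$, and let $d=D^2$. Take an interval $I$ of $\lfloor m\rfloor$ points and cut it into $k=\lceil n^D\rceil$ cells of nearly equal length. Set
\[
\lambda=\frac t{2m},\qquad u=\Delta=\frac{tn^{-d}}6,\qquad N=\lfloor d\log_2n\rfloor,\qquad r=n^{D-a(\mu-D)}.
\]
For large $n$ this $r$ is admissible in Lemma \ref{double}. Since $W(I)>t$ implies $W_\lambda(I)>t/2\ge u_N$, inequality (\ref{bad}) yields
\begin{equation}\label{split}
\PP\{W(I)>t\}\le kq(2m/k,u)+p(u_N).
\end{equation}
We show that both terms are $o(q(m,t))$ uniformly in $I$, which is a contradiction.

The first term either vanishes or, by (\ref{compare}) and the properties of $\psi$, is at most
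\[
q(m,t)\exp\{c_aL^2(8d-\eps D+o(1))\}.
\]
Here $8d<\eps D$, as required.

For the second term, a union bound over the subintervals of $I$ gives
\[
p(u)\le n^2\max_{1\le\ell\le m}q(\ell,u+\lambda\ell)\le n^2\sup_{0\le z\le d}q(mn^{-z},tn^{-z}/6).
\]
By (\ref{diag}) and (\ref{compare}) it follows that
\begin{equation}\label{pu}
p(u)\le q(m,t)\exp\{c_aL^2(2d\mu(1-\eps)+o(1))\}.
\end{equation}
On the other hand, (\ref{MR}) gives $p(u)\le CL^2n^{2d-\xi}\le n^{-\eps/4}$. As long as $p(u_j)>r$, Lemma \ref{double} gives $2p(u_{j+1})\le(2p(u_j))^2$. Since $r\ge n^{-a}$, we have $p(u_j)\le r$ for all $j\ge j_0$, where $j_0$ depends only on $a$ and $\eps$. Each further step gains a factor $2r$, so
\[
p(u_N)\le p(u)(2r)^{N-j_0}=p(u)\exp\{-c_aL^2(2d\mu-2d(1+1/a)D+o(1))\}.
\]
Because $(1+1/a)D<\eps\mu/8$, this and (\ref{pu}) show that $p(u_N)=o(q(m,t))$.
\end{proof}

We now prove (\ref{main}). A small $\delta>0$ will be fixed in Case 2.

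\smallskip
\textit{Case} 1: $x>n^\delta$. Take $m=n$. Then $\xi>2\delta$ and $\tau\ge\eta/2$, so $\psi$ is bounded below by a positive constant. We have $\psi=\tau^2$ if $\xi>1$, and otherwise (\ref{large}) applies. In either case
\[
c_aL^2\psi\ge(1-o(1))\min(I_n(x),c_a\log^2t).
\]
Lemma \ref{LD}, with a sufficiently small value of its parameter, gives (\ref{main}).

\smallskip
\textit{Case} 2: $1\le x\le n^\delta$. Let $c=\min(a,1/4)/2$. Choose $D>0$ small in terms of $a,\eps,\eta$, and then $\delta<D/4$ small in terms of these and $D$. Cut $[1,n]$ into $k=\lceil n^D\rceil$ nearly equal cells $Q_i$, and set
\[
\Delta=\sigma\sqrt n\,k^{-1/4},\qquad\theta=\frac x{\sigma\sqrt n},\qquad\lambda=\frac{\theta\sigma^2e^{\theta\Delta}}2,\qquad U=t-\lambda n.
\]
Then $\theta\Delta=o(1)$ and $\theta U=(1-o(1))x^2/2$. If $\Delta\ge2n/k$, every cell is good. Otherwise Lemma \ref{LD} applies to $q(2n/k,\Delta)$, with $\xi=D/2+o(1)$ and $\tau\ge\eta/4$. Thus, for some $c_1>0$ independent of $\delta$,
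\begin{equation}\label{badcell}
\PP\{\text{some cell is not good}\}\le e^{-c_1L^2}.
\end{equation}

We first derive a Gaussian bound with a polynomial error. Let $Q_i'$ be $Q_i$ without its first $\lfloor\sqrt n\rfloor$ points, and put $Z_i=\exp\{\theta\min(S(Q_i'),\Delta)\}$. Let $\mathcal F_i$ be generated by the variables in the first $i$ cells. Since $e^y\le1+y+y^2e^{\theta\Delta}/2$ for $y\le\theta\Delta$, we have $\EE Z_i\le e^{\theta\lambda|Q_i|}$. Moreover,
\[
\|\EE(Z_i\mid\mathcal F_{i-1})-\EE Z_i\|_2\le e\rho(\lfloor\sqrt n\rfloor).
\]
By the Chebyshev and Markov inequalities, outside an event of probability $O(k^3n^{-a}+k^{5/4}n^{-1/4})\le n^{-c}$ we have
\[
\EE(Z_i\mid\mathcal F_{i-1})\le e^{\theta\lambda|Q_i|+1/k}\quad\text{for all }i,\qquad\sum_i|S(Q_i\setminus Q_i')|\le\Delta.
\]
An interval covers at most two cells partially, and if these are good each contributes at most $\Delta$. Apply Doob's inequality to the products of the $Z_i/\EE(Z_i\mid\mathcal F_{i-1})$, started at the first cell or at any of the $k$ cells. We obtain
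\begin{align}
\PP\{\max_{j\le n}S_j>t\}&\le e^{1-\theta(U-3\Delta)}+n^{-c}+e^{-c_1L^2},\label{gauss1}\\
p(u)&\le ke^{1-\theta(u-3\Delta)}+n^{-c},\qquad u>0.\label{gauss2}
\end{align}
If $x^2/2\le cL$, then (\ref{gauss1}) proves (\ref{main}), since $I_n(x)\le x^2/2$.

Otherwise choose $N$ so that $y=2^{-N}x^2/2$ lies in $(cL/2,cL]$. Put $u=2^{-N}U-2\Delta$, so that $u_N\le U$ and $\theta u=(1-o(1))y$. For small $D$, (\ref{gauss2}) gives $2p(u)\le e^{-(1-\eps)y}$, and Lemma \ref{double} applies with $2r=e^{-(1-\eps)aL}$. The function $\Phi(z)=\min_{j\ge0}(z2^{-j}+jaL)$ satisfies
\[
\Phi(z)\le z,\qquad\Phi(2z)\le\Phi(z)+\min(\Phi(z),aL).
\]
Since $2p(u_{j+1})\le2p(u_j)\max(2p(u_j),2r)$, induction gives
\[
2p(u_j)\le\exp\{-(1-\eps)\Phi(2^jy)\}.
\]
By (\ref{bad}) and (\ref{badcell}), therefore,
\[
\PP\{\max_{j\le n}S_j>t\}\le\PP\{W_\lambda([1,n])>U\}\le e^{-(1-\eps)\Phi(x^2/2)}+e^{-c_1L^2}.
\]
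Finally, $I_n(x)\le\Phi(x^2/2)\le1+aL\log_2x^2\le c_1L^2$ when $\delta$ is small. This proves the theorem.

\section{Proof of Theorem \ref{T2}}\label{sec3}

We first record a variance estimate, obtained by Ibragimov's doubling argument \cite{Ib}.

\begin{lemma}\label{varlem}
Let $\rho_0$ be nonincreasing with $\sum_k\rho_0(2^k)<\infty$. There are a constant $C$ and a sequence $\delta_m\to0$, depending only on $\rho_0$, with the following property. If $(\xi_i)$ is stationary, centered and square integrable, with $\rho\le\rho_0$, then for all finitely supported $(w_i)$ and all $m,m_0\ge1$,
\begin{align}
\EE\Big(\sum w_i\xi_i\Big)^2&\le C\,\EE\xi_0^2\sum w_i^2,\label{va}\\
\Big|\frac1m\EE\Big(\sum_{i=1}^m\xi_i\Big)^2-\EE\xi_0^2\Big|&\le\delta_{m_0}\EE\xi_0^2+2\sum_{k=1}^{2m_0}|\EE\xi_0\xi_k|.\label{vb}
\end{align}
\end{lemma}

\begin{proof}
Take $\EE\xi_0^2=1$ and put $s_m=m^{-1/2}\|\sum_{j\le m}e^{\mathrm{i}j\omega}\xi_j\|_2$. Shifting the second half of a sum by $g=\lceil m^{1/3}\rceil$ places shows that
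\[
s_{2m}=s_m\big(1+O(\rho_0(g))\big)+O(m^{-1/6}).
\]
So $s_m$ is bounded along powers of two, and then for all $m$ by binary expansion, uniformly in $\omega$. The $s_m^2$ are the Fej\'er means of the spectral measure, which therefore has a bounded density. This is (\ref{va}).

Now let $\omega=0$ and $m\ge m_0$. Choose $m_0\le m_1<2m_0$ and $l$ with $2^lm_1\le m<2^l(m_1+1)$. The recursion and (\ref{va}) give $|s_m^2-s_{m_1}^2|\le\delta_{m_0}$. Expanding $s_{m_1}^2$, or $s_m^2$ itself when $m<m_0$, yields (\ref{vb}).
\end{proof}

The examples insert rare biased stretches into an independent sequence. Long stretches are hidden by making shorter ones more frequent.

Let $\nu$ be a probability measure, and let $b,R\ge1$ be integers with $(R+1)b\le n$. Let $B$ be a set of $b$-tuples with $\nu^b(B)=e^{-\kappa}$, where $1/2\le\kappa\le\kappa_0$. A \emph{block} is a $b$-tuple with law $\nu^b(\cdot\mid B)$. Define
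\[
\Lambda_1=aL+\log(n/b)+\sqrt L,\qquad\Lambda_j=a\log(2^jb)+\sqrt L\quad(j\ge2),
\]
\[
H(l)=\min_{j\ge0}\{\kappa l2^{-j}+\Lambda_1+\dots+\Lambda_j\},\qquad l\ge0.
\]

\begin{lemma}\label{con}
There are $\eps_n\to0$, depending only on $a$ and $\kappa_0$, such that for large $n$ some stationary sequence $(Y_i)$ has the following properties.
\begin{itemize}
\item[(a)] $\rho(k)\le\eps_nk^{-a}$ for all $k\ge1$.
\item[(b)] The law of $Y_0$ is at most $(1+\eps_n)\nu$, and for $k\ge1$ that of $(Y_0,Y_k)$ is at most $e^{2\kappa}\nu^2$. If $F$ has variance $v^2$ under $\nu$, then $n|\EE F(Y_0)-\nu F|\le\eps_nRv\sqrt b$.
\item[(c)] Conditionally on some event of probability at least $e^{-H(R)}/2$, the variables $Y_1,\dots,Y_n$ consist of $R$ blocks and $n-Rb$ variables of law $\nu$, all independent.
\end{itemize}
\end{lemma}

\begin{proof}
The function $H$ is concave and increasing, with $H(l)\le\kappa l$ and $H(R)=O(L^2)$. Let $l_1$ be the least integer with $H(l_1)<\kappa l_1$. Then $l_1=O(L)$ and $H(l_1)\ge\Lambda_1$. If $R<l_1$, an independent sequence will do, so assume $R\ge l_1$. Define $w_{l_1},\dots,w_R$ by
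\[
w_l+\dots+w_R=e^{-H(l)}/b.
\]
Let $w$ be their sum. Then $\gamma:=nw\le n^{-a}e^{-\sqrt L}$.

A \emph{word} is a single letter of law $\nu$ with probability $1-w$, and a string of $l$ independent blocks with probability $w_l$. Words of the second kind are called long. The mean length $\bar\ell$ of a word lies in $[1,1+\gamma]$. Let $(Y_i)_{i\in\mathbb Z}$ be the stationary concatenation of independent words.

Time $0$ lies in a long word with probability at most $\gamma Rb/n$. The law of a block is at most $e^\kappa\nu^b$, and the sum of $F-\nu F$ over a block has mean at most $e^{\kappa/2}v\sqrt b$ in absolute value. This gives (b). For (c), require $[1,n]$ to be made up of one word of $R$ blocks and of single letters. There are at least $b$ positions for the long word, and each has probability at least $w_R(1-w)^n/\bar\ell$.

It remains to prove (a). Let $U$ and $V$ be functions of $(Y_i)_{i\le0}$ and $(Y_i)_{i\ge k}$, each with mean $0$ and variance $1$. Let $\mathcal D$ be the event that $0$ and $k$ lie in the same word. Let $Z_i$ record the word containing $i$ and the place of $i$ in it. Then $(Z_i)$ is a stationary Markov chain.

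First consider $\mathcal D^c$. Let $\ell^+$ be the number of letters after $0$ in its word, and $\ell^-$ the number before $k$ in its word. If a word starts at a given time, then a word starts at any specified later time with probability at least $1-\gamma$. Hence, on $\mathcal D^c$, the law of $(Z_0,Z_k)$ has density
\[
(1+O(\gamma))\mathbf 1\{\ell^++\ell^-<k\}
\]
with respect to the product of its marginals. The indicator equals $1-\mathbf 1\{\ell^+\ge k\}-\mathbf 1\{\ell^-\ge k\}$ unless both $\ell^+$ and $\ell^-$ are positive. These three terms contribute nothing, because $U$ and $V$ are centered. The exceptional event has product probability at most $\gamma^2$. By the Markov property and Cauchy--Schwarz,
\begin{equation}\label{Dc}
|\EE[UV;\mathcal D^c]|\le C\gamma.
\end{equation}
This argument applies to functions of the chain as well, and $\mathcal D$ is empty for $k=n$. The coefficients $\rho$ of a Markov chain are submultiplicative, so $\rho(k)\le(C\gamma)^{\lfloor k/n\rfloor}$. This proves (a) for $k\ge n$.

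Now let $k<n$ and consider $\mathcal D$. Let $U_s^2$ be the conditional mean of $U^2$ given that $0$ is the $s$th letter of a long word. It is unchanged by further conditioning on the length of that word. Define $V_s^2$ in the same way, with $k$ the $s$th letter from the end. We claim that
\begin{equation}\label{claim}
\sum_se^{-H(s/b)}U_s^2\le CLb,\qquad\sum_se^{-H(s/b)}V_s^2\le CLb.
\end{equation}
For $s>(l_1-1)b$, the conditioning events are disjoint and have probabilities
\[
\frac{e^{-H(\lceil s/b\rceil)}}{b\bar\ell}\ge\frac{e^{-\kappa-H(s/b)}}{2b}.
\]
These $s$ therefore contribute at most $Cb$. For each of the $O(Lb)$ smaller values of $s$ we have $H(s/b)=\kappa s/b$. The conditional law of the past is then at most $e^{\kappa\lceil s/b\rceil}$ times its law given that the last $s$ letters are single-letter words. The latter event has probability at least $1/2$, so $U_s^2\le2e^{\kappa+H(s/b)}$. The same reasoning applies to $V$, and (\ref{claim}) follows.

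If $0$ and $k$ lie in a word of $l$ blocks, their places $s$ and $s'$, counted from the two ends, satisfy $s+s'=lb-k+1$. By concavity, $H(s/b)+H(s'/b)\le2H(l/2)$. Two applications of Cauchy--Schwarz give
\[
\EE[|UV|;\mathcal D]\le\sum_{l>k/b}w_l\sum_{s+s'=lb-k+1}U_sV_{s'}\le CL\sum_{l>k/b}bw_le^{H(l/2)}.
\]
For $l<R$ we have $bw_le^{H(l)}\le H(l+1)-H(l)$, so $\sum_lbw_le^{H(l)}\le1+H(R)=O(L^2)$.

For $l_1\le l\le R$ let $j\ge1$ attain the minimum defining $H(l)$. Then
\[
H(l)-H(l/2)\ge\Lambda_j\ge a\log(lb)+\sqrt L-O(\log L).
\]
The last inequality is clear if $j=1$ or $2^jb\ge n$. Otherwise, comparison with $j+1$ gives $\kappa l2^{-j-1}\le\Lambda_{j+1}=O(L)$, which implies it. We conclude that
\[
\EE[|UV|;\mathcal D]\le L^{O(1)}e^{-\sqrt L}k^{-a}.
\]
Together with (\ref{Dc}), this proves (a).
\end{proof}

\begin{lemma}\label{dev}
Fix $\eps>0$. Let $\nu$, $F$ and $x$ depend on $n$, with $F$ uniformly bounded and of variance $v^2$ under $\nu$. Suppose that $x\to\infty$ and $x^2=o(nv^2)$. For large $n$, Lemma \ref{con} provides, with $\kappa_0$ depending only on $\eps$, a sequence and an event $\mathcal E$ such that
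\[
\PP(\mathcal E)\ge e^{-(1+\eps)I_n(x)},\qquad\sum_{i=1}^n\big(F(Y_i)-\EE F(Y_i)\big)>xv\sqrt n\quad\text{on }\mathcal E,
\]
and $\EE[\sum_{i\le n}F(Y_i)^2\mid\mathcal E]\le2e^{\kappa_0}n\,\nu F^2$.
\end{lemma}

\begin{proof}
Let $\eps'>0$ be small, and choose $y\geq 1$ so large that a standard normal variable exceeds $y$ with probability greater than $e^{-(1+\eps')y^2/2}$. Put
\[
R=\lceil(1+\eps')x^2/y^2\rceil,\qquad b=\lfloor n/(R+1)\rfloor.
\]
Let $B$ be the set where the sum of $F-\nu F$ is at least $yv\sqrt b$. Since $bv^2\to\infty$, the central limit theorem shows that $\kappa$ is bounded and $\kappa R\le(1+3\eps')x^2/2$.

Let $\mathcal E$ be the part of the event in (c) on which the sum of $F-\nu F$ over the other $n-Rb$ variables is at least $-2v\sqrt n$. Its conditional probability is at least $3/4$. On $\mathcal E$, by (b), the centered sum is at least
\[
(y-\eps_n)Rv\sqrt b-2v\sqrt n=\big(\sqrt{1+\eps'}+o(1)\big)xv\sqrt n.
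\]
The conditional moment bound holds because the law of a block is at most $e^\kappa\nu^b$.

We finish by showing that $H(R)\le(1+3\eps'+o(1))I_n(x)$. Let $j$ attain the minimum in (\ref{I}). There is nothing to prove if $j=0$. Otherwise, comparison with $j-1$ gives $2^j=O(x^2)$, and so $2^jb=O(n)$. Comparing $\Lambda_i$ with $a\log(n/2^{j-i})$, we get
\[
\Lambda_1+\dots+\Lambda_j\le a\sum_{i=0}^{j-1}\log\frac n{2^i}+O(j\sqrt L+\log x).
\]
The error is $o(I_n(x))$, because $I_n(x)\ge x^22^{-j-1}+ajL/2$.
\end{proof}

To prove Theorem \ref{T2}, let $\nu$ be uniform on $\{0,1\}$, let $F$ be the identity, and put $X_i=Y_i-\EE Y_i$. By (a) and (\ref{vb}), conditions (\ref{var}) and (\ref{rho}) hold as stated. If $t_n\le n^{2/3}$, Lemma \ref{dev}, with $\eps$ tending slowly to zero, gives the exponent $(1+o(1))I_n(x_n)$.

For any $t_n$ we may instead take $b=1$, $B=\{1\}$ and $R=\lceil3t_n\rceil$ in Lemma \ref{con}. Given the event in (c), with probability at least $3/4$,
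\[
S_n\ge R/2-\sqrt n-o(R)>t_n.
\]
The choice $j=\lceil\log_2R\rceil$ shows that $H(R)\le(1+o(1))c_a\log^2t_n$. By (\ref{large}), this is asymptotically the smaller exponent when $t_n>n^{2/3}$. Taking the better of the two constructions completes the proof.

\section{Proof of corollary}\label{sec4}

Write $h=h_n$, $v^2=h\|f\|_\infty\|K\|_2^2$ and $F_{z,s}(y)=K((z-y)/(sh))$ for $1\le s\le2$. At each fixed lag the covariance of the $F_{z,s}(X_i)$ is $O(h^2)$. So under (\ref{rho}), inequality (\ref{vb}) gives
\begin{equation}\label{kvar}
\operatorname{Var}\sum_{i\in J}F_{z,s}(X_i)=|J|\big(\operatorname{Var}F_{z,s}(X_1)+o(h)\big)\le(s+o(1))v^2|J|,
\end{equation}
uniformly in $z$, $s$ and $J$. Theorem \ref{T1} applies to these summands after centering and division by a constant.

\smallskip
\textit{Part} (i). Consider the centered partial sums of the $F_{z,s}(X_i)$ up to time $n$, for $1\le s\le1+\eps$. Only $z$ in a fixed compact set matter. Place grids of mesh $2^{-l}$ on the parameter $(z/h,s)$, for $l_0\le l\le\log_2n$.

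The coarsest grid has $O(n^\beta)$ points. If $x^2=2(1+\eps)\Gamma(a/\beta)^2\beta L$, then (\ref{mod}) gives $I_n(x)\ge\beta'L$ for some $\beta'>\beta$. By Theorem \ref{T1}, outside an event of probability $O(n^{-c})$ for some $c>0$, all partial sums at these points are at most $(1+\eps)xv\sqrt n$ in absolute value.

Link each point of a finer grid to a nearest point of the preceding one. There are $O(n^3)$ links. The difference of functions along a link of level $l$ is $O(2^{-l})$ and is supported on an interval of length $O(h)$. Apply (\ref{va}) and Theorem \ref{T1} to a constant multiple of $2^l$ times this difference, with $x$ a large multiple of $\sqrt L$. Outside an event of probability $O(n^{-1})$, every link contributes at most $C2^{-l}\sqrt{nhL}$. The error left after the finest grid is $O(1)$.

For $n/(1+\eps)\le m\le n$ we have $1\le h_m/h\le1+\eps$. Apply the Borel--Cantelli lemma along a geometric sequence of $n$, and then let $l_0\to\infty$ and $\eps\to0$.

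\smallskip
\textit{Part} (ii). By (i) we need only show $T\ge1$. Fix a small $\eps<1-\beta$ and write $F_z=F_{z,1}$. By Lebesgue's differentiation theorem there are at least $c/h$ points $z$, more than $h$ apart, with $\operatorname{Var}F_z(X_1)\ge(1-\eps)v^2$.

Let $d$ be a large fixed power of two. Cut $[1,n]$ into $d$ equal, equally spaced segments, leaving gaps of length of order $n^{1-\eps/2}$. Let $T_{z,i}$ be the centered sum of $F_z$ over segment $i$, divided by $v\sqrt{n/d}$. By (\ref{kvar}) its variance lies in $[1-2\eps,2]$. The $F_z$ have disjoint supports, so (\ref{va}) shows that the covariance matrix of $(T_{z,1})_z$ has bounded operator norm. Each row thus has $O(L^4)$ entries exceeding $L^{-2}$ in absolute value. We may therefore keep at least $n^\beta/L^5$ points whose pairwise covariances are at most $L^{-2}$ in absolute value.

Each pair $(T_{z,1},T_{z',1})$ is approximately normal. To see this, cut the segment into $k=\lceil n^D\rceil$ pieces separated by gaps of length $\lfloor\sqrt n\rfloor$. By Theorem \ref{T1}, the normalized sums over the pieces have $L^4$ norm $O(k^{-1/2})$. Lindeberg's replacement method then gives an error
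\[
O\big(k^{-1/2}+k\rho(\lfloor\sqrt n\rfloor)+kn^{-1/4}\big)=O(n^{-c})
\]
for test functions with three bounded derivatives, if $D$ is small. Here $c>0$ does not depend on $d$. Take $d>2\beta/c$.

Let $y^2=2(1-4\eps)\beta L/d$. Let $\varphi$ be a translate of a fixed smooth nondecreasing function, equal to $0$ up to $y$ and to $1$ from $y+1$ on. The normal approximation gives, uniformly over distinct retained points,
\[
\pi_z:=\EE\varphi(T_{z,1})\ge n^{-(1-\eps)\beta/d},\qquad\EE\varphi(T_{z,1})\varphi(T_{z',1})\sim\pi_z\pi_{z'}.
\]
Let $\zeta_i$ stand for either $\varphi(T_{z,i})$ or $\varphi(T_{z,i})\varphi(T_{z',i})$, and put $P_s=\EE\zeta_1\cdots\zeta_s$. Since $0\le\zeta_i\le1$ and $a\ge\beta$,
\[
|P_{2s}-P_s^2|\le Cn^{-(1-\eps/2)\beta}P_s.
\]
For $s\le d/2$ we have $P_1^s\ge(1-o(1))n^{-(1-\eps)\beta}$. Induction over powers of two therefore gives $P_d\sim P_1^d$.

Thus $Z=\sum_z\prod_{i\le d}\varphi(T_{z,i})$ satisfies $\EE Z\to\infty$ and $\EE Z^2\sim(\EE Z)^2$. With probability tending to one, some $z$ has all $T_{z,i}\ge y$. Its centered sum over the segments is then at least $v\sqrt{2(1-4\eps)\beta nL}$. By Theorem \ref{T1}, the gaps contribute $o(v\sqrt n)$ in probability, uniformly over the retained points. Passing to a subsequence and letting $\eps\to0$ gives $T\ge1$.

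\smallskip
\textit{Parts} (iii) \textit{and} (iv). Following a device common in counterexamples on mixing \cite{Br}, we combine independent sequences. By the Cs\'aki--Fischer theorem \cite{CF}, the coefficient $\rho(k)$ of a countable family of independent sequences is the supremum of their individual coefficients.

For (iii) put $a_j=a$ and $\rho_0(k)=Ak^{-a}$. For (iv) let $a_j\to0$, and replace $\rho_0(k)$ by $\min(\rho_0(k),e^{-\sqrt{\log k}})$, so that Lemma \ref{varlem} applies. Fix a small $\eps$, put $\beta'=(1-\eps)\beta$, and choose disjoint intervals $O_j\subset[0,1]$ of lengths $\eps2^{-j}$, $j\ge1$.

For each $j$ choose a large $n=n_j$, and place $N=\lfloor|O_j|/h_n\rfloor$ disjoint windows of length $h_n$ in $O_j$. For a window $V$ with center $z$, let $\nu$ be Lebesgue measure on $V$ together with an atom of mass $1-h_n$ at an extra point $*$. Let $F=F_{z,1}$ on $V$ and $F(*)=0$. The variance $v_0^2$ of $F$ is asymptotic to $h_n\|K\|_2^2$. Apply Lemma \ref{dev} with exponent $a_j$ and
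\[
x^2=2\beta'\,\Gamma(a_j/\beta')^2L.
\]
By the definition of $\Gamma$ we have $I_n(x)\le\beta'L$. We obtain a sequence $(Y_i^V)$ and an event $\mathcal E_V$, whose probability $p$ is the same for all windows in $O_j$ and is at least $n^{-(1-\eps^2)\beta}$. Hence $Np\to\infty$ with $n$. For large $n_j$ the sequence has $\rho\le\rho_0$ and marginal law at most $(1+\eps)\nu$. Take all these sequences independent, over all windows and all $j$.

Set $X_i=Y_i^V$ if $V$ is the only window with $Y_i^V\ne*$. If there is no such window, let $X_i$ be an independent uniform variable on $[2,3]$. This sequence is stationary and has $\rho\le\rho_0$. By Lemma \ref{con}(b) it is regular, with $\|f\|_\infty\le1+\eps$.

Fix $V\subset O_j$, and let $\chi_i$ indicate that every other window shows $*$ at time $i$. The sequence $(\chi_i)$ is independent of the construction for $V$, and its mean $\bar\chi$ is at least $1-2\eps$. We have
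\[
nh_n\big(f_n(z)-\EE f_n(z)\big)=\bar\chi\sum_{i=1}^n\big(F(Y_i^V)-\EE F(Y_i^V)\big)+\sum_{i=1}^nF(Y_i^V)(\chi_i-\bar\chi).
\]
By (\ref{va}) and Lemma \ref{dev}, the last sum has second moment $O(nh_n)$ given $\mathcal E_V$, uniformly in the choices made for the other windows. Its absolute value therefore exceeds $\eps xv_0\sqrt n$ with conditional probability $O(1/L)$.

With probability tending to one, at least $Np/2$ of the independent events $\mathcal E_V$ occur. The expected number of those for which the last sum is this large is $o(Np)$. So we can choose $n_j$ so large that, with probability at least $1-2^{-j}$,
\[
nh_n\|f_n-\EE f_n\|_\infty\ge(1-3\eps)xv_0\sqrt n\qquad\text{at }n=n_j.
\]
The Borel--Cantelli lemma now gives
\[
T\ge(1-3\eps)\Big(\frac{1-\eps}{1+\eps}\Big)^{1/2}\limsup_{j\to\infty}\Gamma(a_j/\beta')
\]
with probability $1$. The right side is infinite in case (iv). In case (iii) it tends to $\Gamma(a/\beta)$ as $\eps\to0$. The corollary is proved.

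\end{document}
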